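\documentclass[11pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollaryE}{Corollary E}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
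\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[The canonical stability component, flips and flops]{The canonical stability component, flips and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle on a smooth complex projective variety.
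We show that the stability conditions whose phases move by less than one under tensoring with $L$ form a contractible subset of the canonical component of the stability manifold.
This characterizes the component without reference to its construction.
We then follow the component through birational maps in every dimension.
Standard flops and Mukai flops identify the canonical components of the two sides.
For a standard flip, the canonical component contains the stability conditions glued along the Bondal--Orlov decomposition.
In both statements we assume that some line bundle has degree one on the contracted fibers; this holds for every flip of a smooth projective fourfold.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Li26}, Chunyi Li constructs stability conditions on every smooth complex projective variety $X$, by descending from a power of an elliptic curve to projective space and then restricting.
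By \cite{LLL+} and \cite{Che26}, they have the full numerical support property and lie in one connected component $\Stab^\dagger(X)$ of the numerical stability manifold $\Stab(X)$, whatever the polarization.
This is the \emph{canonical component}.
Its members are not easy to recognize: $\Stab(X)$ can be disconnected \cite{Nor26}, and on a general quintic threefold even the geometric stability conditions lie in many components \cite{OY26}.

Our first result recognizes the canonical component by one inequality.
For a line bundle $L$, let $\cU_L$ be the open set of $\sigma\in\Stab(X)$ whose slicing is at distance less than $1$ from that of $\sigma\otimes L$.

\begin{theoremA}[\textnormal{see Theorem~\ref{thm:region}}]
If $L$ is very ample, then $\cU_L$ is nonempty, contractible, and contained in $\Stab^\dagger(X)$.
\end{theoremA}

\noindent
The inequality is Li's restriction property, and he showed that such stability conditions are determined by their central charges up to even shifts \cite[Section~1.3]{Li25}.
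What we add is that all of them can be deformed to the large volume limit.
The deformation repeatedly averages $\sigma\otimes L$ with a rotation of $\sigma$, an operation which turns out to preserve $\cU_L$.
On a surface the whole geometric locus is contractible \cite{Rek24}; this fails in higher dimension \cite{OY26}, and Theorem~A provides a substitute.

Theorem~A lets us locate stability conditions that are far from the large volume limit.
A tilting bundle $T$ relative to a morphism $f\colon X\to Y$ gives stability conditions which are at large volume along $Y$ and algebraic along the fibers.
They determine a component $\Stab_T(X)$ of $\Stab(X)$; see Section~\ref{sec:relative}.

\begin{theoremB}[\textnormal{= Theorem~\ref{thm:tilting}}]
Let $f\colon X\to Y$ be a morphism to a projective variety with fibers of dimension at most $d$.
Let $L$ be an $f$-very ample line bundle with $R^if_*L^m=0$ for $i>0$ and $m\geq-d$.
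Then $\Stab_T(X)=\Stab^\dagger(X)$ for $T=\cO_X\oplus L\oplus\dots\oplus L^d$.
\end{theoremB}

Flops are expected to connect different large volume limits in one stability manifold, and steps of the minimal model program are expected to be wall-crossings which end in semiorthogonal decompositions \cite{Tod13,HL23}.
Results of this kind are known for local threefold flops \cite{Tod08}, for surfaces \cite{Tod14,Kar24}, for threefold contractions under a Bogomolov--Gieseker conjecture \cite{Tod13}, and for some Fano varieties \cite{Zul24,KRZ26}.
We obtain the following statements in all dimensions.
In both, the contraction is to a projective variety, and we assume that $X$ carries a line bundle of degree one on the contracted projective spaces.

\begin{theoremC}[\textnormal{see Theorem~\ref{thm:flop}}]
Let $X\dashrightarrow X^+$ be a standard flop or a Mukai flop of smooth projective varieties.
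Then the tilting equivalence $\Db(X^+)\simeq\Db(X)$ identifies $\Stab^\dagger(X^+)$ with $\Stab^\dagger(X)$.
\end{theoremC}

\begin{theoremD}[\textnormal{= Theorem~\ref{thm:flip}}]
Let $X\dashrightarrow X^+$ be a standard flip of smooth projective varieties over a base $B$, with Bondal--Orlov decomposition
\[
\Db(X)=\langle\Db(B),\dots,\Db(B),\Db(X^+)\rangle .
\]
Choose a stability condition in the canonical component of each factor.
Once their phases are shifted far enough apart, they glue to a stability condition in $\Stab^\dagger(X)$.
\end{theoremD}

\noindent
By a theorem of Kawamata, all hypotheses are automatic for fourfolds.

\begin{corollaryE}[\textnormal{see Corollary~\ref{cor:moduli}}]
Let $X\dashrightarrow X^+$ be the flip of a $K_X$-negative small extremal contraction of a smooth projective fourfold.
Then $\Stab^\dagger(X)$ contains a stability condition for which the stable objects of a suitable class and phase are parametrized by $X^+$.
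\end{corollaryE}

We do not treat arbitrary flips, and we do not show that our paths can be chosen to solve the quantum differential equation, as proposed in \cite{HL23}.

\section{Deforming and inducing stability conditions}\label{sec:tools}

We work over $\CC$, and all functors are derived.
The letters $X$ and $M$ denote smooth projective varieties, connected unless we say otherwise.
A stability condition $\sigma=(Z,\cP)$ is assumed to have the support property for some lattice of finite rank, and $\Stab(X)$ consists of those for the lattice $\Knum(X)$.
We write $\phi^\pm_\sigma(E)$ for the extreme phases of $E$ and $m_\sigma(E)$ for its mass, and we set $\dist(\sigma,\tau)=\sup_E|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|$.
If $0\neq E\in\cP(I)$ for an interval $I$ of length $w<1$, then $Z(E)$ has a phase in $I$, and $|Z(E)|\geq\cos(\pi w/2)\,m_\sigma(E)$.

For $s\in\RR$, the rotation $\sigma[s]$ has slices $\cP(\phi+s)$ and central charge $e^{-i\pi s}Z$.
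The twist $\sigma\otimes L$ has slices $\cP(\phi)\otimes L$ and central charge $Z(-\otimes L^{-1})$.
Following \cite{Li25}, we write $\sigma\preceq\tau$ if $\phi^+_\tau\leq\phi^+_\sigma$ on all objects; by orthogonality this is equivalent to $\phi^-_\tau\leq\phi^-_\sigma$.

We use the following known results.
\begin{enumerate}[label=(\alph*)]
\item\label{it:deform}
Let $Q$ be a quadratic form which is nonnegative on $\sigma$-semistable classes.
A path of central charges starting at $Z$, with $Q$ negative definite on all their kernels, lifts uniquely to a path of stability conditions starting at $\sigma$ \cite[Proposition~A.5]{BMS16}, \cite[Theorem~1.2]{Bay19}.
\item\label{it:mass}
Mass is subadditive in triangles \cite[Proposition~3.3]{Ike21}.
\item\label{it:cheng}
One says that $\sigma$ admits a \emph{mass-Hom bound} if for each $A$ there is $C_A$ with $\dim\Hom(A,E)\leq C_Am_\sigma(E)$ for all $E$.
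This property is constant on connected components \cite[Remark~7.3]{LLL+}.
For a numerical central charge, it implies the support property for $\Knum(X)$ \cite[Theorem~2.1]{Che26}.
\item\label{it:li}
There is a continuous family $\sigma_a=(Z_a,\cP_a)\in\Stab(\PP^N)$, $a>0$, with $Z_a=-\int e^{-iaH}\ch$ and with mass-Hom bounds \cite[Theorems~5.6 and~7.5]{LLL+}.
It satisfies $\dist(\sigma_a,\sigma_a\otimes\cO(1))=O(1/a)$ \cite[Theorem~2.4]{CF26}; see also \cite[Remark~4.4]{Che26}.
For a closed embedding $\iota\colon X\to\PP^N$ and $a\gg0$, the slices $\iota_*^{-1}\cP_a(\phi)$ and the central charge $Z_a\circ\iota_*$ define a stability condition $\sigma^X_a$ for which skyscraper sheaves are stable of phase $1$ \cite[Theorem~6.2]{LLL+}.
By definition, $\Stab^\dagger(X)$ is the component of $\Stab(X)$ containing the $\sigma_a^X$; it does not depend on $\iota$ \cite[Theorem~4.2]{Che26}.
\end{enumerate}

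The first lemma is \cite[Lemma~4.7]{FLZ22}; we recall the proof because we reuse it.

\begin{lemma}\label{lem:unique}
If $\sigma$ and $\sigma'$ have the same central charge and $\dist(\sigma,\sigma')\leq1$, then $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
Let $E\in\cP(\phi)$, and let $A\in\cP'((\phi,\phi+1])$ be its part of $\sigma'$-phase greater than $\phi$.
The fiber of $A\to E$ lies in $\cP'(\leq\phi-1)\subset\cP(\leq\phi)$, so $A\in\cP((\phi-1,\phi])$.
The two conditions on $Z(A)$ force $A=0$.
Thus $\sigma\preceq\sigma'$, and we conclude by symmetry.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $\alpha\leq0\leq\beta$ with $\beta-\alpha<1$, and let $c>0$.
Let $W$ be a homomorphism from the lattice of $\sigma$ to $\CC$ such that, for every $\sigma$-semistable $E$, the ratio $W(E)/Z(E)$ has modulus at least $c$ and argument in $[\pi\alpha,\pi\beta]$.
Then $Z_t=(1-t)Z+tW$, $t\in[0,1]$, lifts to a path $\sigma_t=(Z_t,\cP_t)$ starting at $\sigma$, and
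\[
\cP(\phi)\subset\cP_t([\phi+\alpha,\phi+\beta])\qquad\text{for all }\phi,t.
\]
\end{lemma}

\begin{proof}
By the support property the ratios are bounded.
They therefore lie in a compact subset of the interior of a closed disc $\{|z-z_0|\leq r\}$ which is disjoint from $\RR_{\leq0}$.
For small $c'>0$, the form $r^2|Z|^2-|W-z_0Z|^2-c'\|\cdot\|^2$ is nonnegative on semistable classes and negative definite on each $\ker Z_t$.
So the path lifts by \ref{it:deform}.

The set of $t$ for which the inclusions hold is closed and contains $0$.
Near any of its points, we have $\cP(\phi)\subset\cP_t([\phi+\alpha-\eta,\phi+\beta+\eta])$ for all $\phi$, where $\beta-\alpha+2\eta<1$.
Let $E\in\cP(\phi)$, and let $A$ be its part of $\sigma_t$-phase greater than $\phi+\beta$.
The fiber of $A\to E$ lies in $\cP_t(\leq\phi+\beta-1)\subset\cP(\leq\phi)$, so $A\in\cP((\phi-\eta,\phi])$.
If $A\neq0$, then $Z_t(A)$ has a phase in $(\phi+\alpha-\eta,\phi+\beta]$, which contradicts $A\in\cP_t((\phi+\beta,\phi+\beta+\eta])$.
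The lower bound is proved in the same way, so the set is also open.
\end{proof}

\begin{corollary}\label{cor:segment}
Let $\sigma,\tau\in\Stab(X)$ satisfy $\sigma\preceq\tau\preceq\sigma[w]$ with $w<1$.
Then the segment from $Z_\sigma$ to $Z_\tau$ lifts to a path $\sigma_t$ from $\sigma$ to $\tau$, with $\sigma\preceq\sigma_t\preceq\tau$.
In particular, two points of $\Stab(X)$ at distance less than $1/2$ lie in the same component.
\end{corollary}

\begin{proof}
We have $\cP_\sigma(\phi)\subset\cP_\tau([\phi-w,\phi])$.
By the support property of $\tau$, Lemma~\ref{lem:sector} applies with $W=Z_\tau$, $\alpha=-w$ and $\beta=0$.
It gives $\sigma\preceq\sigma_t\preceq\sigma[w]$, so $\sigma_1=\tau$ by Lemma~\ref{lem:unique}.
Applying Lemma~\ref{lem:sector} to $\tau$ and the reversed segment gives $\sigma_t\preceq\tau$.
For the last claim, use $\sigma[-\delta]\preceq\tau\preceq\sigma[\delta]$ with $\delta=\dist(\sigma,\tau)$.
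\end{proof}

We will need to go slightly beyond distance $1/2$.

\begin{lemma}\label{lem:half}
For every $C\geq1$ there is $\eps>0$ with the following property.
Let $\sigma_0,\sigma_1\in\Stab(X)$ satisfy $\dist(\sigma_0,\sigma_1)\leq\frac12+\eps$.
Assume that $|Z_1|\leq C|Z_0|$ on $\sigma_0$-semistable objects and $|Z_0|\leq C|Z_1|$ on $\sigma_1$-semistable objects.
Then $\sigma_0$ and $\sigma_1$ lie in the same component.
\end{lemma}

\begin{proof}
Put $t=1/(100C)$ and $\eps=t/(100C)$.
By Lemma~\ref{lem:sector}, we can deform $\sigma_0$ to $\sigma=(Z,\cP)$ with $Z=Z_0+tZ_1$ and $\dist(\sigma,\sigma_0)\leq\frac1{100}$.
By Corollary~\ref{cor:segment}, it suffices to show that $\cP(\phi)\subset\cP_1([\phi-\frac12+\eps,\phi+\frac12-\eps])$.
We prove the upper bound, the other one being dual.
After a rotation, $\phi=0$.

Suppose that $G\to E$ is nonzero, with $E\in\cP(0)$ and $G\in\cP_1(>\frac12-\eps)\subset\cP_0(>-2\eps)$.
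The map factors through the cohomology object $H^0(G)$ for the heart $\cP_0((-\frac14,\frac34])$.
Let $I\neq0$ be the image of $H^0(G)\to E$ in this heart; then $I\in\cP_0((-2\eps,\frac1{100}])$.
The fiber of $I\to E$ lies in $\cP_0(\leq-\frac14)\subset\cP(\leq0)$.
Hence $I\in\cP((-1,0])$ and $\Im Z(I)\leq0$.

On the other hand, the fiber of $G\to I$ lies in $\cP_0(>-\frac14)\subset\cP_1(>-\frac34-\eps)$.
Hence $I\in\cP_1((\frac14-\eps,\frac34])$ and $\Im Z_1(I)\geq\frac12m_{\sigma_1}(I)$.
Moreover $\Im Z_0(I)\geq-2\pi\eps|Z_0(I)|\geq-2\pi\eps C\,m_{\sigma_1}(I)$.
So $\Im Z(I)\geq(\frac t2-2\pi\eps C)\,m_{\sigma_1}(I)>0$, a contradiction.
\end{proof}

Next, let $g\colon X\to M$ be a morphism, where $X$ may be disconnected.
For $T\in\Db(X)$, set
\[
U_T=g_*\mathcal Hom(T,-)\colon\Db(X)\longrightarrow\Db(M).
\]
Its left adjoint is $G\mapsto T\otimes g^*G$.
We call $T$ a \emph{generator over $M$} if the objects $T\otimes g^*G$ generate $\Db(X)$ as a thick subcategory; then $U_T$ is conservative.
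The following result is an approximate form of Polishchuk's inducing theorem \cite{Pol07}.
For Azumaya algebras it is due to Zhirui Li \cite{ZLi26}, whose proof has the same two stages: first generate t-structures, then correct them using the central charge.

\begin{proposition}\label{prop:induce}
Let $T$ be a generator over $M$, and put $U=U_T$, $\cA=U(T)$ and $\bar\cA=\cone(\cO_M\to\cA)$.
Let $\sigma=(Z,\cP)$ be a stability condition on $\Db(M)$, and let $0\leq\eps\leq\frac1{20}$ be such that $\bar\cA\otimes\cP(\phi)\subset\cP(\geq\phi-\eps)$ for all $\phi$.
Then there is a unique stability condition $\sigma'$ on $\Db(X)$ with central charge $Z\circ U$ such that
\begin{equation}\label{eq:induce}
|\phi^\pm_{\sigma'}(E)-\phi^\pm_\sigma(UE)|\leq6\eps\qquad\text{for all }E\neq0.
\end{equation}
We have $m_\sigma(UE)\leq2m_{\sigma'}(E)$.
If $\sigma\in\Stab(M)$ admits a mass-Hom bound, then so does $\sigma'$, and $\sigma'\in\Stab(X)$.
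\end{proposition}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem:unique}.
It shows that the case $\eps=0$ follows from the case $\eps>0$, which we now assume.

\emph{Step 1: t-structures.}
Let $\cD_{\leq\phi}=U^{-1}\cP(\leq\phi)$, and let $\cD_{>\phi}$ be its left orthogonal.
We claim that they form a bounded t-structure, and that
\begin{equation}\label{eq:aisles}
U^{-1}\cP(>\phi)\subset\cD_{>\phi}\subset U^{-1}\cP(>\phi-\eps).
\end{equation}
Starting from $E_0=E$, let $G_n\to UE_n\to F_n$ be the truncation triangle at $\phi$, and put $E_{n+1}=\cone(T\otimes g^*G_n\to E_n)$.
The fiber $K_n$ of $E\to E_n$ is an iterated extension of the $T\otimes g^*G_j$.
So $K_n\in\cD_{>\phi}$ and $UK_n\in\cP(>\phi-\eps)$.
The octahedral axiom gives triangles
\begin{equation}\label{eq:bar}
\bar\cA\otimes G_n\longrightarrow F_n\longrightarrow UE_{n+1}.
\end{equation}

Take cohomology for the heart $\cP((\phi-\frac12,\phi+\frac12])$, and consider its torsion class $\cT=\cP((\phi-\eps,\phi+\frac12])$.
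The map $H^0(UE_n)\to H^0(UE_{n+1})$ is surjective.
Its kernel $J_n$ is a quotient of $H^0(\cA\otimes G_n)$, so it lies in $\cT$, and it contains $H^0(G_n)$.
By the support property, $\Re(e^{-i\pi(\phi+1/4)}Z)$ is bounded below by a positive constant on nonzero objects of $\cT$.
The sum of its values on the $J_n$ is at most its value on the torsion part of $H^0(UE)$.
Hence $J_n=0$ and $G_n\in\cP(>\phi+\frac12)$ for $n\gg0$.
From then on \eqref{eq:bar} splits, so that $F_{n+1}=F_n\eqqcolon F$ and $G_{n+1}=\bar\cA\otimes G_n[1]$.

The cohomological functor $\varinjlim\Hom(-,E_n)$ thus takes the value $\Hom(G,F)$ on $T\otimes g^*G$.
It is therefore of finite type, and is represented by an object $E''$ of $\Db(X)$ \cite[Theorem~1.1]{BV03}.
By Yoneda's lemma, $UE_n\to UE''$ is the truncation map $UE_n\to F$ for $n\gg0$.

If $UE\in\cP(>\phi)$, then all $F_n$ vanish by \eqref{eq:bar}.
In that case $E\to E_n$ is zero for $n\gg0$, so $E$ is a summand of $K_n$.
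This proves the first inclusion in \eqref{eq:aisles}.
For general $E$, the fiber $E'$ of $E\to E''$ is an extension of $K_n$ and of an object whose image under $U$ is $G_n$.
So $E'\in\cD_{>\phi}$ and $UE'\in\cP(>\phi-\eps)$, while $E''\in\cD_{\leq\phi}$.
This proves the claim.

\emph{Step 2: a stability function.}
Write $Z(E)$ for $Z(UE)$, and $\|E\|$ for the norm of the class of $UE$ in the lattice of $\sigma$.
Put $\cD_{(\alpha,\beta]}=\cD_{>\alpha}\cap\cD_{\leq\beta}$.
By \eqref{eq:aisles}, there is a constant $C$ such that, whenever $\beta-\alpha\leq1-2\eps$,
\begin{equation}\label{eq:thin}
0\neq E\in\cD_{(\alpha,\beta]}\ \Longrightarrow\ Z(E)\text{ has a phase in }(\alpha-\eps,\beta]\text{ and }\|E\|\leq C|Z(E)|.
\end{equation}
Let $\cH=\cD_{(-1/2,1/2]}$ and $\ell=\Re(e^{-i\pi/4}Z)$.
For some $c>0$, we have $\ell\geq c\|\cdot\|$ on $\cD_{(-\eps,1/2]}$ and $-\Im Z\geq c\|\cdot\|$ on $\cD_{(-1/2,-\eps]}$; these categories form a torsion pair in $\cH$.

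For $E\in\cH$, the subobjects $F\subset E$ with $\Im Z(F)$ bounded below have finitely many classes.
Indeed, the torsion parts satisfy $F'\subset E'$ with $E'/F'$ torsion, so $c\|F'\|\leq\ell(E')$; and then $c\|F/F'\|\leq\Im Z(F')-\Im Z(F)$.

Let $\cT\subset\cH$ consist of the objects all of whose nonzero quotients have $\Im Z>0$, and $\cF\subset\cH$ of those all of whose subobjects have $\Im Z\leq0$.
Choose $F\subset E$ maximizing $\Im Z$, and minimizing $\ell$ among the maximizers.
Then $E/F\in\cF$, and all quotients of $F$ have $\Im Z\geq0$, which forces them into $\cD_{(-\eps,1/2]}$.
So they have $\ell>0$ if nonzero, and the choice of $F$ gives $F\in\cT$.
Thus $(\cT,\cF)$ is a torsion pair, with $\cD_{(\eps,1/2]}\subset\cT\subset\cD_{(-\eps,1/2]}$ and $\cF\subset\cD_{(-1/2,\eps]}$.
By \eqref{eq:thin}, $Z$ is a stability function on the tilted heart $\cB=\langle\cF[1],\cT\rangle\subset\cD_{(-\eps,1+\eps]}$.

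Fix $E\in\cB$, and consider the subobjects $F\subset E$ in $\cB$ with $\Re Z(F)$ bounded above.
Then $H^{-1}_{\cH}(F)\subset H^{-1}_{\cH}(E)$ has $\Im Z\geq-\Im Z(E)$, so it has finitely many possible classes.
Hence $\ell$ is bounded on $H^0_\cH(F)\in\cT$, and $F$ has finitely many possible classes.
This implies the Harder--Narasimhan property \cite[Section~3]{Bay19}, and defines $\sigma'$.

\emph{Step 3: estimates.}
Let $E\in\cB$ be semistable of phase $\phi$.
For $\psi\in[3\eps,1-3\eps]$, the truncation of $E$ for $(\cD_{>\psi},\cD_{\leq\psi})$ is a short exact sequence in $\cB$.
By \eqref{eq:thin}, its first term vanishes if $\psi\geq\phi+\eps$, and its last term vanishes if $\psi<\phi$.
It follows that $E\in\cD_{(\phi-5\eps,\phi+5\eps]}$.
This gives the support property by \eqref{eq:thin}, and \eqref{eq:induce} by \eqref{eq:aisles} and orthogonality.

The mass inequality holds for semistable objects by \eqref{eq:induce}, and in general by \ref{it:mass}.
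By adjunction, a mass-Hom bound for $\sigma$ gives one for $\sigma'$ when $A=T\otimes g^*G$, and hence for all $A$.
We conclude by \ref{it:cheng}.
\end{proof}

\section{The large volume region}\label{sec:region}

In this section $L$ is a very ample line bundle on $X$.
Let $R=\Knum(X)\otimes\CC$, a ring in which classes of rank zero are nilpotent, and put $H=\log L\in R$.
Every numerical central charge is of the form $E\mapsto-\chi(E\cdot\gamma)$ for a unique $\gamma\in R$.
Those which send skyscraper sheaves to $-1$ form the affine space $\mathbb A=\{\gamma\mid\rk\gamma=1\}$, which is also a group.

\begin{theorem}\label{thm:region}
The set $\cU_L=\{\sigma\in\Stab(X)\mid\dist(\sigma,\sigma\otimes L)<1\}$ is contained in $\Stab^\dagger(X)$.
The central charge identifies $\cU_L/\CC$ with a contractible open subset $\Omega_L\subset\mathbb A$, and $\cU_L\simeq\CC\times\Omega_L$.
For every $\gamma\in\mathbb A$, we have $\gamma e^{-iaH}\in\Omega_L$ for $a\gg0$.
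\end{theorem}

We need three lemmas.
The first is essentially due to Li \cite[Section~1.3]{Li25}; compare \cite[Lemma~6.7]{LLL+}.

\begin{lemma}\label{lem:restriction}
Let $\sigma$ be a stability condition on $\Db(X)$ with numerical central charge, and assume that $\sigma\otimes L\preceq\sigma[w]$ for some $0<w<1$.
Then:
\begin{enumerate}
\item $\sigma\preceq\sigma\otimes L$, and hence $\dist(\sigma,\sigma\otimes L)\leq w$;
\item all skyscraper sheaves are semistable of the same phase;
\item among such stability conditions, $\sigma$ is determined by this phase and by $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $\cP(\phi)\otimes L^{-1}\subset\cP(\geq\phi-w)$.
By the Koszul complex of $H^0(L)$, the bundle $L$ is an iterated extension of the $L^{-k}[k]$ with $k\geq0$.
So $\cP(\phi)\otimes L\subset\cP(\geq\phi)$, which is (1).
It follows that $\cP(\phi)\otimes\cO_D\subset\cP([\phi,\phi+1])$ for $D\in|L|$.

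For smooth $D\in|L|$, apply Proposition~\ref{prop:induce} to $D\to X$ with $T=\cO_D$, $\bar\cA=L^{-1}[1]$ and $\eps=0$.
We obtain $\sigma_D$ on $\Db(D)$ for which pushforward preserves $\phi^\pm$; it satisfies the hypothesis of the lemma.
Every point lies on such a $D$, and we argue by induction on $\dim X$.

If $X$ is a curve, then $\Db(D)$ is semisimple, so skyscraper sheaves are semistable.
Take a semistable $G$ of nonzero rank.
For some $k$ independent of $D$, the object $G\otimes\cO_D$ has $\cO_x[k]$ as a summand for all $x\in D$.
So the phases of the $\cO_x$ lie in an interval of length one; being congruent modulo $2$, they agree.
If $\dim X\geq2$, then any two members of $|L|$ are connected and meet, and (2) follows by induction.

Let $\sigma'$ be as in (3).
By induction $\sigma_D=\sigma'_D$.
Let $E\neq0$, let $G$ be its last Harder--Narasimhan factor for $\sigma'$, and choose a smooth $D$ meeting the support of $G$.
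The object $G\otimes\cO_D$ is nonzero, has $\sigma'$-phases at most $\phi^-_{\sigma'}(E)+1$, and is an extension of $E\otimes\cO_D$ and of an object with larger phases than that.
Therefore
\[
\phi^-_\sigma(E)\leq\phi^-_\sigma(E\otimes\cO_D)=\phi^-_{\sigma'}(E\otimes\cO_D)\leq\phi^-_{\sigma'}(E)+1 .
\]
By symmetry $\dist(\sigma,\sigma')\leq1$, and Lemma~\ref{lem:unique} applies.
\end{proof}

Thus $\sigma\in\Stab(X)$ lies in $\cU_L$ if and only if $\sigma\otimes L\preceq\sigma[w]$ for some $w<1$.
Each $\CC$-orbit in $\cU_L$ has a unique member with $Z(\cO_x)=-1$ and $\phi(\cO_x)=1$.
The central charges of these members form an open set $\Omega_L\subset\mathbb A$, and $\cU_L\simeq\CC\times\Omega_L$.
Let $\Omega_{L,w}\subset\Omega_L$ be the subset where $\sigma\otimes L\preceq\sigma[w]$.
The next lemma is the main point.

\begin{lemma}\label{lem:flow}
Let $0<w<1$.
There is an element $\nu\in\mathbb A$ with
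\[
\log\nu=-i\tan(\pi w/2)\,H+H^2h(H),\qquad h\text{ a polynomial},
\]
such that multiplication by $\nu$ maps $\Omega_{L,w}$ to itself and is homotopic to the identity of $\Omega_{L,w}$.
\end{lemma}

\begin{proof}
Let $\sigma\otimes L\preceq\sigma[w]$, and put $\tau=\sigma\otimes L$.
By Lemma~\ref{lem:restriction}(1), we have $\tau\preceq\sigma[w]\preceq\tau[w]$.
Corollary~\ref{cor:segment} gives a path $\tau_t$ with $\tau\preceq\tau_t\preceq\sigma[w]$.
Then
\[
\tau_t\otimes L\ \preceq\ \sigma[w]\otimes L\ =\ \tau[w]\ \preceq\ \tau_t[w].
\]
So $\Omega_{L,w}$ is preserved by multiplication by
\[
u_t=\frac{(1-t)L^{-1}+te^{-i\pi w}}{(1-t)+te^{-i\pi w}},\qquad t\in[0,1].
\]
It is also preserved by $L$.
Since $u_1=1$ and $u_0L=1$, both $u_{1/2}$ and $u_{1/2}L$ act by maps homotopic to the identity.
Take $\nu=u_{1/2}^2L$.
The coefficient of $H$ in $\log\nu$ is $1-2/(1+e^{-i\pi w})=-i\tan(\pi w/2)$.
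\end{proof}

Embed $X$ in $\PP^N$ by $L$, and write $Z_a$ also for the central charge of $\sigma^X_a$.
For a $\sigma_a^X$-semistable object $E$ and $x\in R$, put $\rho_E(x)=Z_a(E\cdot x)/Z_a(E)$.

\begin{lemma}\label{lem:estimate}
Let $x\in R$ and $k\geq0$.
As $a\to\infty$, we have $\rho_E(xH^k)=O(a^{-k})$ and $\rho_E(x)\to\rk x$, uniformly in $E$.
\end{lemma}

\begin{proof}
Let $V$ be a vector bundle on $X$.
Truncating resolutions shows that $V$ and $V^\vee$ are summands of iterated extensions of objects $L^j[l]$ with $l\geq0$.
By \ref{it:li} and adjunction, tensoring with $V$ moves phases by $O(1/a)$.
Let $\psi_n\colon X\to\PP^N$ be given by the $n$-th powers of the coordinates.
In the same way, for a bundle $W$ on $\PP^N$, tensoring with $\psi_n^*W$ moves phases by $O(n/a)$.

There are finitely many bundles $V_i$ which span $R$ and have a positive linear combination equal to $1$.
To see this, take bundles which span $R$, embed them as subbundles of sums of copies of one power $L^j$, adjoin the quotients, and twist everything by $L^{-j}$.
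Choose bundles $W_j$ on $\PP^N$ in the same way.
Let $n=\lfloor ca\rfloor$, with $c>0$ so small that each $V_i\otimes\psi_n^*W_j$ moves phases by at most $\frac14$ for $a\gg0$.
The numbers $\rho_E(V_i\otimes\psi_n^*W_j)$ have argument in $[-\frac\pi4,\frac\pi4]$, and a fixed positive combination of them equals $1$.
So they are bounded.
As $n^kxH^k$ is a fixed linear combination of the classes $V_i\otimes\psi_n^*W_j$, the first claim follows.

Let $\rho$ be a limit of functionals $\rho_E$ as $a\to\infty$.
It is real and nonnegative on vector bundles, and $\rho(L^j)=1$ for all $j$ by the first claim.
Given $V$, choose $j$ such that $V^\vee\otimes L^j$ is globally generated.
For every $k$, the bundle $(V^\vee\otimes L^j)^{\oplus k}$ is generated by $k\rk V+\dim X$ sections.
So $V^{\oplus k}$ is a subbundle of a sum of that many copies of $L^j$, and $k\rho(V)\leq k\rk V+\dim X$.
Hence $\rho(V)\leq\rk V$.
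Applying this to the quotient of a sum of copies of $L^j$ by $V$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
By Grothendieck--Riemann--Roch, $Z_a$ corresponds to $\gamma_0e^{-iaH}$ for a fixed $\gamma_0\in\mathbb A$.
Fix $w$, and let $\gamma$ vary in a compact subset of $\mathbb A$.
For $m\in\ZZ_{>0}$ and $a=m\tan(\pi w/2)$, we have
\[
\gamma\nu^m=\gamma_0e^{-iaH}\cdot x_m,\qquad x_m=\gamma\gamma_0^{-1}\exp\bigl(mH^2h(H)\bigr).
\]
The difference $x_m-\gamma\gamma_0^{-1}$ is a finite sum of terms $m^jH^{2j}y_j$, with $j\geq1$ and $y_j\in R$ bounded.
By Lemma~\ref{lem:estimate}, $\rho_E(x_m)\to1$ uniformly in $E$ and $\gamma$.
So Lemma~\ref{lem:sector} deforms $\sigma_a^X$ to a stability condition with central charge $\gamma\nu^m$, whose distance from $\sigma_a^X$ tends to $0$.
For $m\gg0$ it lies in $\cU_L\cap\Stab^\dagger(X)$, and in particular $\gamma\nu^m\in\Omega_L$.
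The same argument without $h$ proves the last assertion of the theorem.

Now let $K\subset\Omega_L$ be compact, so that $K\subset\Omega_{L,w}$ for some $w<1$.
By Lemma~\ref{lem:flow}, the inclusion of $K$ is homotopic in $\Omega_L$ to multiplication by $\nu^m$.
For $m\gg0$, the first paragraph shows that the convex set $\nu^m\operatorname{conv}(K)$ lies in $\Omega_L$.
So the inclusion of $K$ is null-homotopic, and the manifold $\Omega_L$ is contractible.
In particular $\cU_L$ is connected, and it meets $\Stab^\dagger(X)$.
\end{proof}

\begin{remark}\label{rem:twist}
Tensoring with any line bundle moves the phases of $\sigma_a^X$ by $O(1/a)$.
So it preserves $\Stab^\dagger(X)$, by Corollary~\ref{cor:segment}.
\end{remark}

\section{Relative silting objects}\label{sec:relative}

Fix a morphism $f\colon X\to Y$ to a projective variety, and an embedding $Y\subset\PP^N$.
Let $g\colon X\to\PP^N$ be the composite, and write $E(n)=E\otimes g^*\cO(n)$.
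Let $\rD^{\leq0}$ be the standard aisle of $\Db(\PP^N)$.
We say that an object is \emph{built from} a set of objects if it is a summand of an iterated extension of them; no shifts are allowed.

\begin{definition}
An object $T\in\Db(X)$ is \emph{presilting} if $U_T(T)\in\rD^{\leq0}$.
It is \emph{silting} if it is moreover a generator over $\PP^N$.
We write $\langle T\rangle$ for the thick subcategory generated by the $T(n)$.
For presilting objects with $\langle T\rangle=\langle T'\rangle$, we say that $T'$ is \emph{adjacent} to $T$ if $U_T(T')\in\rD^{\leq0}$ and $U_{T'}(T)\in\rD^{\leq1}$.
The equivalence relation generated by adjacency is called \emph{mutation equivalence}; compare \cite{AI12}.
\end{definition}

\begin{lemma}\label{lem:built}
Let $T$ be presilting, and let $E\in\langle T\rangle$ satisfy $U_TE\in\rD^{\leq0}$.
Then $E$ is built from the $T(n)[k]$ with $k\geq0$.
\end{lemma}

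\begin{proof}
Choose $\cO(n)^{\oplus s}\to U_TE$ surjective on $H^0$.
The fiber $E_1$ of the adjoint map $T(n)^{\oplus s}\to E$ satisfies $U_TE_1\in\rD^{\leq0}$.
Iterating, we get maps $E\to E_k[k]$ whose fibers are built from the required objects.
We have $\Hom(T(n)[j],E_k[k])=0$ for $k-j>N$.
Since $E\in\langle T\rangle$, the map $E\to E_k[k]$ vanishes for $k\gg0$.
\end{proof}

Let $T$ be silting.
By Lemma~\ref{lem:built} applied to $\cO_{\PP^N}$, the cone of $\cO\to U_T(T)$ is built from the $\cO(n)[k]$ with $k\geq0$.
So Proposition~\ref{prop:induce} applies to $\sigma_a$ with $\eps=O(1/a)$.
For $a\gg0$ we obtain $\sigma_{T,a}\in\Stab(X)$, with central charge $Z_a\circ U_T$ and with
\[
\phi^\pm_{\sigma_{T,a}}(E)=\phi^\pm_{\sigma_a}(U_TE)+O(1/a).
\]
Here and below, the implied constants are independent of $E$.
By the continuity of $\sigma_a$ and Corollary~\ref{cor:segment}, the $\sigma_{T,a}$ with $a\gg0$ lie in one component, which we call $\Stab_T(X)$.

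We say that a line bundle $L$ satisfies $(\mathrm V_d)$ if it is $f$-very ample, the fibers of $f$ have dimension at most $d$, and $R^if_*L^m=0$ for all $i>0$ and $m\geq-d$.

\begin{theorem}\label{thm:tilting}
If $L$ satisfies $(\mathrm V_d)$, then $T=\bigoplus_{k=0}^dL^k$ is silting and $\Stab_T(X)=\Stab^\dagger(X)$.
\end{theorem}

By Remark~\ref{rem:twist}, the same then holds for any $d+1$ consecutive powers of $L$.
The idea of the proof is to mutate $T$ into a bundle whose heart is a relative Beilinson heart.
There, a small rotation of the simple objects moves the stability condition into the region of Theorem~\ref{thm:region}.

\begin{proposition}\label{prop:mutation}
Mutation equivalent silting objects define the same component.
\end{proposition}

\begin{proof}
Let $T'$ be adjacent to $T$.
By Lemma~\ref{lem:built}, $U_{T'}E$ is built from objects $U_TE(n)[-k]$ with $k\geq0$, and $U_TE[-1]$ is built from objects $U_{T'}E(n)[-k]$ with $k\geq0$.
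The twists, shifts and number of steps do not depend on $E$.
Comparing $\phi^+$ gives
\[
\sigma_{T,a}[-\eps]\preceq\sigma_{T',a}\preceq\sigma_{T,a}[1+\eps],\qquad\eps=O(1/a).
\]
So $\dist(\sigma_{T,a}[\frac12],\sigma_{T',a})\leq\frac12+\eps$.

Lemma~\ref{lem:estimate} for $\PP^N$ gives $m_{\sigma_a}(G(n))\leq C_n\,m_{\sigma_a}(G)$, with $C_n$ independent of $a\gg0$.
By \ref{it:mass}, there is therefore a constant $C$, independent of $a$, such that
\[
|Z_a(U_{T'}E)|\leq m_{\sigma_a}(U_{T'}E)\leq C\,m_{\sigma_a}(U_TE)\leq2C\,m_{\sigma_{T,a}}(E).
\]
The same holds with $T$ and $T'$ exchanged.
Now apply Lemma~\ref{lem:half} with $a\gg0$.
\end{proof}

Let $Q=\cO^{r+1}/\cO(-1)$ on $\PP^r$, where $r\geq1$.
The truncated Koszul complexes show that
\begin{equation}\label{eq:koszul}
\begin{aligned}
\Lambda^kQ&\ \text{ is built from the }\cO(-l)[l]\text{ with }0\leq l\leq k,\\
\Lambda^kQ^\vee&\ \text{ is built from the }\cO(-l)[l-1]\text{ with }l\geq1 .
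\end{aligned}
\end{equation}

\begin{proposition}\label{prop:beilinson}
Let $\jmath=(g,h)\colon X\to M=\PP^N\times\PP^r$ be a closed embedding, and put $L=h^*\cO(1)$.
Assume that $R^ig_*L^{-l}=0$ for $i\geq l\geq1$.
Then $T=\bigoplus_{k=0}^rh^*\Lambda^kQ$ is silting and $\Stab_T(X)=\Stab^\dagger(X)$.
\end{proposition}

\begin{proof}
The $\Lambda^kQ$ generate $\Db(\PP^r)$, so $T$ is a generator.
By \eqref{eq:koszul}, $T^\vee\otimes T$ is built from the $L^{-l}[l-1]$ with $l\geq1$, so $T$ is silting.

\emph{Step 1: a stability condition on $M$.}
Let $p\colon M\to\PP^N$ be the projection.
For $E\in\Db(M)$ and $0\leq k\leq r$, put $E_k=p_*(E\otimes\Lambda^kQ^\vee)$ and $S_k=\cO_{\PP^r}(-k)[k]$.
By Beilinson's resolution, $E$ is an iterated extension of the $E_k\boxtimes S_k$; and $(G\boxtimes S_l)_k$ is $G$ for $k=l$ and zero otherwise.
The bundle $\bigoplus\Lambda^kQ$ on $\PP^r$ has no higher self-extensions.
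So Proposition~\ref{prop:induce}, with $\eps=0$, gives $\tau_0=(W_0,\mathcal Q_0)\in\Stab(M)$ such that $E\in\mathcal Q_0(I)$ if and only if all $E_k\in\cP_a(I)$.

Put $\delta=1/(10r)$.
By Lemma~\ref{lem:sector}, $\tau_0$ deforms to $\tau=(W,\mathcal Q)$ with
\[
W(E)=\sum_{k=0}^re^{i\pi k\delta}Z_a(E_k),\qquad\mathcal Q_0(\phi)\subset\mathcal Q([\phi,\phi+r\delta]).
\]
Both admit mass-Hom bounds.
If $E$ is $\tau$-semistable, then the $E_k$ have their phases in a common interval of length $r\delta$.
So Lemma~\ref{lem:estimate} gives $|W(E\otimes\cO(-1,0))-W(E)|=O(1/a)\,|W(E)|$.
By Lemma~\ref{lem:sector}, there is a stability condition at distance $O(1/a)$ from $\tau$ with the same central charge as $\tau\otimes\cO(1,0)$.
These two are at distance at most $2r\delta+O(1/a)$, so they agree.
Thus
\begin{equation}\label{eq:base}
\dist(\tau,\tau\otimes\cO(1,0))=O(1/a).
\end{equation}

\emph{Step 2: the fiber direction.}
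Let $\Phi=-\otimes\cO(0,-1)[1]$.
We claim that
\begin{equation}\label{eq:fiber}
\Phi\,\mathcal Q(\phi)\subset\mathcal Q(\geq\phi+\delta).
\end{equation}
The functor $\Phi$ sends $S_k$ to $S_{k+1}$ for $k<r$, and sends $S_r$ to an iterated extension of the $S_k[1]$.
So it preserves each $\mathcal Q_0(\geq\psi)$.
Note also that $(\Phi E)_0=E_r[1]$.

After a rotation, $\phi=0$.
Suppose that $\Phi E\to F$ is nonzero, with $E\in\mathcal Q(0)$, $F\in\mathcal Q(\psi)$ and $\psi<\delta$.
Then $\psi\geq-r\delta$, so $E$ and $F$ lie in the heart $\cH=\mathcal Q_0((-\frac12,\frac12])$.
The functors $E\mapsto E_k$ are exact on $\cH$, and $\Phi$ restricts to an exact equivalence between the Serre subcategories $\{E_r=0\}$ and $\{E_0=0\}$ of $\cH$.

Let $I\neq0$ be the image of $H^0_\cH(\Phi E)\to F$.
Then $I_0=0$, so $J=\Phi^{-1}I$ lies in $\cH$, with $J_k=I_{k+1}$ and $J_r=0$.
In particular,
\begin{equation}\label{eq:rotate}
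W(I)=e^{i\pi\delta}\,W(J).
\end{equation}
The map $E\to J$ is surjective in $\cH$.
Indeed, if $C$ is its cokernel, then $H^0_\cH(\Phi E)\to I\to\Phi C$ is both surjective and zero.

As a quotient of $E$, the object $J$ lies in $\mathcal Q_0(\geq-r\delta)$ and in $\mathcal Q(\geq0)$.
As a subobject of $F$, the object $I$ lies in $\mathcal Q_0(\leq\psi)$ and in $\mathcal Q(\leq\psi)$.
Here we use that the shifted kernel lies in $\mathcal Q_0(>\frac12)$ and the shifted cokernel in $\mathcal Q_0(\leq-\frac12)$.
Since $I$ and $J$ have the same components, both lie in $\mathcal Q_0([-r\delta,\delta])$.
So $W(J)$ has a phase in $[0,(r+1)\delta]$, and $W(I)$ has a phase in $[-r\delta,\psi]$.
This contradicts \eqref{eq:rotate}, and proves \eqref{eq:fiber}.

\emph{Step 3: restriction to $X$.}
By \eqref{eq:koszul} and the hypothesis, all components of $\jmath_*\cO_X$ lie in $\rD^{\leq0}$.
So $\cone(\cO_M\to\jmath_*\cO_X)$ is built from the $\cO(n)\boxtimes S_k[l]$ with $k,l\geq0$.
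By \eqref{eq:base} and \eqref{eq:fiber}, tensoring with it lowers the phases of $\tau$ by at most $O(1/a)$.
Proposition~\ref{prop:induce}, applied to $\jmath$ and the generator $\cO_X$, gives $\sigma\in\Stab(X)$ with $\phi^\pm_\sigma=\phi^\pm_\tau\circ\jmath_*+O(1/a)$.

The line bundle $L(1)$ is very ample.
By \eqref{eq:base} and \eqref{eq:fiber}, tensoring with its inverse lowers the phases of $\sigma$ by at most $1-\delta+O(1/a)$.
So $\sigma\in\cU_{L(1)}\subset\Stab^\dagger(X)$ for $a\gg0$, by Theorem~\ref{thm:region}.
Finally $\dist(\sigma,\sigma_{T,a})\leq r\delta+O(1/a)<\frac12$, and we conclude by Corollary~\ref{cor:segment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilting}]
Twisting the summands of a presilting object by various $\cO(n)$ gives an adjacent one.
So we may assume that $L=h^*\cO(1)$ for a closed embedding $(g,h)\colon X\to\PP^N\times\PP^r$, with $r\geq\max(d,1)$.
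By $(\mathrm V_d)$,
\begin{equation}\label{eq:vanish}
g_*L^m[s]\in\rD^{\leq0}\qquad\text{if }s\geq d,\text{ or if }s\geq0\text{ and }m\geq-d .
\end{equation}
In particular, Proposition~\ref{prop:beilinson} applies.
Write $Q$ for $h^*Q$, and for $0\leq j\leq d$ put
\[
T_j=\bigoplus_{0\leq i<j}L^{-i}\ \oplus\bigoplus_{0\leq k\leq d-j}\Lambda^kQ\otimes L^{-j}.
\]
These are presilting, by \eqref{eq:koszul} and \eqref{eq:vanish}.
Indeed, the bundles $\mathcal Hom(L^{-i},T_j)$ are built from objects $L^m[s]$ with $m\geq-d$ and $s\geq0$.
The bundles $\mathcal Hom(\Lambda^kQ\otimes L^{-j},T_j)$ are built from objects $L^m[l-1]$ with $l\geq1$ and $m\geq-l$.

The exact sequences
\[
0\longrightarrow\Lambda^kQ\otimes L^{-j}\longrightarrow\Lambda^{k+1}\CC^{r+1}\otimes L^{1-j}\longrightarrow\Lambda^{k+1}Q\otimes L^{1-j}\longrightarrow0
\]
show that $T_{j-1}$ is built from $T_j$ and $T_j[1]$, and that $T_j$ is built from $T_{j-1}$ and $T_{j-1}[-1]$.
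So $T_{j-1}$ is adjacent to $T_j$.
The object $T_d=T\otimes L^{-d}$ is a generator, by \cite[Lemma~3.2.2]{VdB04} applied locally on the base.
Hence all $T_j$ are silting.
Finally, $T_0$ is a summand of the silting object of Proposition~\ref{prop:beilinson}, so the two are adjacent.
By Proposition~\ref{prop:mutation}, we get $\Stab_{T_d}(X)=\Stab^\dagger(X)$, and we conclude by Remark~\ref{rem:twist}.
\end{proof}

\section{Flips and flops}\label{sec:flips}

Let $f\colon X\to Y$ and $f^+\colon X^+\to Y$ be birational morphisms from smooth projective varieties to a normal projective variety.
Let $B\subset Y$ be a smooth closed subvariety, possibly disconnected; then $\Stab^\dagger(B)$ means the product over its components.
Assume that $f$ and $f^+$ are isomorphisms away from $B$, and contract projective bundles $\pi\colon P\to B$ and $P^+\to B$ with fibers $\PP^p$ and $\PP^q$.
Assume also that $X$ and $X^+$ have a common blow-up $\rho\colon\widetilde X\to X$, $\rho^+\colon\widetilde X\to X^+$ along $P$ and $P^+$, with exceptional divisor $D$.

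This is a \emph{standard flip} if $p\geq q\geq0$, $D=P\times_BP^+$, and the normal bundles of $P$ and $P^+$ restrict to $\cO(-1)^{q+1}$ and $\cO(-1)^{p+1}$ on the fibers.
It is a \emph{standard flop} if moreover $p=q\geq1$; the case $q=0$ is a smooth blow-up.
It is a \emph{Mukai flop} if $p=q\geq2$, the bundles $P$ and $P^+$ are dual, $D$ is their incidence divisor, and both normal bundles restrict to $\Omega_{\PP^p}$ on the fibers.

In all cases we assume that there is a line bundle $L$ on $X$ of degree one on the fibers of $\pi$.
Then $\rho^*L^{-1}(-D)$ is trivial on the fibers of $\rho^+$, so it is the pullback of a line bundle $L^+$.
The bundle $L^+$ has degree one on the fibers of $P^+\to B$ when $q\geq1$.

\begin{lemma}\label{lem:vanishing}
For a standard flip or a Mukai flop, $L$ satisfies $(\mathrm V_p)$ and $L^+$ satisfies $(\mathrm V_q)$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal sheaf of a fiber $\PP^p\subset X$.
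Then $I/I^2$ is the sum of a trivial bundle and of $\cO(1)^{q+1}$ or $T_{\PP^p}$.
In both cases $\Sym^k(I/I^2)(m)$ has no higher cohomology for $m\geq-p$; in the second, use the Euler sequence.
The theorem on formal functions gives the required vanishing.
It also shows that all sections of $L/I^2L$ extend to a neighborhood of the fiber.
These sections separate points of the fiber and tangent vectors of $X$ along it, so $L$ is $f$-very ample.
The same argument applies to $L^+$.
\end{proof}

Theorem~C is thus a special case of the following.

\begin{theorem}\label{thm:flop}
Let $f\colon X\to Y$ and $f^+\colon X^+\to Y$ be small birational morphisms from smooth projective varieties to a normal projective variety.
Let $L$ and $L^+$ be line bundles which are mutually inverse on the common open subset, and which both satisfy $(\mathrm V_d)$.
Then there is an equivalence $\Psi\colon\Db(X^+)\to\Db(X)$ with $\Psi((L^+)^{-k})=L^k$ for $0\leq k\leq d$, and
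\[
\Psi\bigl(\Stab^\dagger(X^+)\bigr)=\Stab^\dagger(X).
\]
\end{theorem}

\begin{proof}
The bundles $T=\bigoplus_{k=0}^dL^k$ and $T^+=\bigoplus_{k=0}^d(L^+)^{-k}$ are tilting bundles relative to $Y$.
They agree in codimension one, so they have the same sheaf of endomorphism algebras $\Lambda$ on $Y$.
Both derived categories are therefore equivalent to $\Db(\operatorname{coh}\Lambda)$; this can be checked locally on $Y$, where it is \cite[Lemma~3.3]{TU10}.
The resulting equivalence $\Psi$ satisfies $U_T\circ\Psi=U_{T^+}$.
By the uniqueness in Proposition~\ref{prop:induce}, we have $\Psi(\sigma_{T^+,a})=\sigma_{T,a}$.
Now apply Theorem~\ref{thm:tilting} on both sides.
\end{proof}

We turn to flips.
Consider a semiorthogonal decomposition $\Db(X)=\langle\cD_m,\dots,\cD_0\rangle$, so that $\Hom(\cD_i,\cD_j)=0$ for $i<j$, and let $\pr_j$ be the projections.
We call stability conditions $\sigma_j=(Z_j,\cP_j)$ on the $\cD_j$ \emph{separated} if
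\[
\Hom(\cP_j(\phi),\cP_i(\psi))=0\qquad\text{whenever }j>i\text{ and }\psi\leq\phi+1 .
\]
In that case the slices $\bigoplus_j\cP_j(\phi)$ and the central charge $\sum_jZ_j\circ\pr_j$ define a stability condition $\sigma_m\oplus\dots\oplus\sigma_0$, which depends continuously on the $\sigma_j$.
This is a simple case of the gluing of \cite{CP10}: refine the semiorthogonal filtration of an object by Harder--Narasimhan filtrations, and note that neighboring factors in the wrong order form a split extension.
If the $\sigma_j$ are separated and $s_0\leq\dots\leq s_m$, then the $\sigma_j[s_j]$ are separated too.

For a standard flip, put $m=p-q$, and let $\kappa\colon P\to X$ be the inclusion.
The functors
\[
\Phi_0=\rho_*\rho^{+*}\colon\Db(X^+)\to\Db(X),\qquad\Phi_j=\kappa_*\pi^*(-)\otimes L^{-j}\colon\Db(B)\to\Db(X)\quad(1\leq j\leq m)
\]
are fully faithful, and their images $\cD_j$ form a semiorthogonal decomposition $\langle\cD_m,\dots,\cD_0\rangle$ of $\Db(X)$ \cite[Theorem~3.6]{BO95}, \cite[Theorem~A]{BFR22}.

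\begin{theorem}\label{thm:flip}
Let $\sigma_0\in\Stab^\dagger(X^+)$ and $\sigma_1,\dots,\sigma_m\in\Stab^\dagger(B)$.
If all differences $s_{j+1}-s_j$ are sufficiently large, then the $\sigma_j[s_j]$ are separated, and
\[
\sigma_m[s_m]\oplus\dots\oplus\sigma_0[s_0]\in\Stab^\dagger(X).
\]
\end{theorem}

We deduce this from a general statement.
Let $X$ and $X_0,\dots,X_m$ be smooth projective varieties over $\PP^N$, where the $X_j$ may be disconnected.
Let $\Phi_j\colon\Db(X_j)\to\Db(X)$ be fully faithful functors which commute with tensoring by objects of $\Db(\PP^N)$, and whose images form a decomposition $\langle\cD_m,\dots,\cD_0\rangle$.
Put $\cD_{\leq j}=\langle\cD_j,\dots,\cD_0\rangle$.
We identify $\Db(X_j)$ with $\cD_j$; this is compatible with the functors $U$.

\begin{proposition}\label{prop:glue}
Let $N_j\in\Db(X_j)$ be silting.
Let $T=\bigoplus_jT_j$ be a presilting object on $X$ such that $T_j\in\cD_{\leq j}$ and $\pr_jT_j$ is a shift of $N_j$.
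Then $T$ is silting.
For any $\sigma_j\in\Stab_{N_j}(X_j)$ and any $s_j$ with all $s_{j+1}-s_j$ sufficiently large, the $\sigma_j[s_j]$ are separated and $\bigoplus_j\sigma_j[s_j]\in\Stab_T(X)$.
\end{proposition}

\begin{proof}
By induction, $\langle T_0\oplus\dots\oplus T_j\rangle=\cD_{\leq j}$ for all $j$, so $T$ is silting.

\emph{Step 1: all such $T$ are mutation equivalent.}
The objects $\bigoplus_jN_j[-k_j]$ are presilting when all $k_{j+1}-k_j$ are large.
Changing one $k_j$ by $1$ within this range is an adjacency, so they are mutation equivalent to each other.
We show by induction on $m$ that $T$ is mutation equivalent to them.
For $m=0$ this is clear.

Write $T=T'\oplus F_0$ with $F_0=T_m$, and put $N=\pr_mF_0$.
As in the proof of Lemma~\ref{lem:built}, choose triangles
\[
F_{k+1}\longrightarrow T'(n_k)^{\oplus e_k}\longrightarrow F_k\qquad\text{with }U_{T'}F_{k+1}\in\rD^{\leq0}.
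\]
Put $T^{(k)}=T'\oplus F_k$, and assume that it is presilting.
The triangle gives $U_{T^{(k)}}F_{k+1}\in\rD^{\leq1}$.
It also exhibits $U_{F_{k+1}}E$ as an extension of copies of a twist of $U_{T'}E$ and of $U_{F_k}E[1]$.
Taking $E=T'$ and $E=F_{k+1}$ shows that $T^{(k+1)}$ is presilting.
The same triangle then shows that $T^{(k)}$ is adjacent to $T^{(k+1)}$.

We have triangles $C_k\to F_k\to N[-k]$ with $C_k\in\cD_{\leq m-1}=\langle T'\rangle$.
Note that $U_CN=0$ for all $C\in\cD_{\leq m-1}$.
For $k\gg0$, the object $T''=T'\oplus N[-k]$ is presilting.
Since $U_{T'}C_k=U_{T'}F_k\in\rD^{\leq0}$, Lemma~\ref{lem:built} gives $U_{T''}C_k\in\rD^{\leq0}$, and hence $U_{T''}T^{(k)}\in\rD^{\leq0}$.
Also $U_{F_k}(N[-k])=U_NN$, so $U_{T^{(k)}}T''\in\rD^{\leq0}$.
Thus $T$ is mutation equivalent to $T'\oplus N[-k]$ for all $k\gg0$.

By induction, a finite chain of adjacencies joins $T'$ to an object $\bigoplus_{j<m}N_j[-k_j]$.
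Adding $N[-k]$, with $k\gg0$, to all its members gives a chain of adjacencies.
This completes the step.

\emph{Step 2: a convenient choice of $T$.}
Let $R_j$ be the right mutation of $N_j$ through $\cD_{\leq j-1}$.
Then $R_j\in\cD_{\leq j}$, $\pr_jR_j=N_j$, and $R_j$ is left orthogonal to $\cD_i$ for $i\neq j$.
Hence $U_{R_j}=U_{N_j}\circ\pr_j$.
In particular $U_{R_j}R_i=0$ for $i<j$.
So $R^{(s)}=\bigoplus_jR_j[s_j]$ is presilting for integers $s_j$ with all $s_{j+1}-s_j$ large.
By Step~1 and Proposition~\ref{prop:mutation}, it defines the component $\Stab_T(X)$.

For $E\in\cD_j$ we have $U_{R^{(s)}}E=U_{N_j}E[-s_j]$.
So, on $\cD_j$, the phases of $\sigma_{R^{(s)},a}$ and of $\sigma_{N_j,a}[s_j]$ differ by $O(1/a)$.
Put $s_j'=s_j+2j$.
The Hom-vanishing for $\sigma_{R^{(s)},a}$ shows that the $\sigma_{N_j,a}[s'_j]$ are separated for $a\gg0$.
Their sum is at distance $O(1/a)$ from $\sigma_{R^{(s')},a}$, so it lies in $\Stab_T(X)$ by Corollary~\ref{cor:segment}.

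Finally, fix such an $a$, and join $\sigma_{N_j,a}$ to $\sigma_j$ by a path in $\Stab_{N_j}(X_j)$.
Phases move by a bounded amount along these paths.
We first increase the differences $s'_{j+1}-s'_j$ continuously, and then follow the paths.
The stability conditions remain separated throughout, and their sum traces the required path in $\Stab(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Put $N_0=\bigoplus_{k=0}^q(L^+)^{-k}$ on $X^+$, and $N_j=\cO_B$ for $j\geq1$.
On $X$, put
\[
T_0=\bigoplus_{k=0}^qL^k,\qquad T_j=L^{-j}\quad(1\leq j\leq m),\qquad T=\bigoplus_{j=0}^mT_j .
\]
Thus $T$ is a sum of $p+1$ consecutive powers of $L$.
By Lemma~\ref{lem:vanishing} and Theorem~\ref{thm:tilting}, the objects $T$, $N_0$ and $N_j$ are silting and define the canonical components of $X$, $X^+$ and $B$.

We check the hypotheses of Proposition~\ref{prop:glue}.
The functors $\Phi_j$ are linear over $Y$.
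We have $\rho^{+*}(L^+)^{-k}=\rho^*L^k(kD)$, and $\rho_*\cO(kD)=\cO_X$ for $0\leq k\leq q$ because $P$ has codimension $q+1$.
So $\Phi_0N_0=T_0$.
For $1\leq j\leq i\leq m$ and $F\in\Db(B)$,
\[
\Hom(L^{-j},\Phi_iF)=H^0\bigl(B,F\otimes\pi_*(L^{j-i}|_P)\bigr).
\]
This is zero for $j<i$, and equals $\Hom(\cO_B,F)$ for $j=i$.
Hence $T_j\in\cD_{\leq j}$ and $\pr_jT_j=\Phi_j\cO_B$.
\end{proof}

\begin{corollary}\label{cor:moduli}
For a standard flip as above, there is $\sigma\in\Stab^\dagger(X)$ whose stable objects of class $[\Phi_0\cO_x]$ are, up to even shifts, exactly the $\Phi_0\cO_x$ with $x\in X^+$.
This applies, as does Theorem~\ref{thm:flip}, to the flip of every $K_X$-negative small extremal contraction of a smooth projective fourfold.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:flip} with $\sigma_0=\sigma_a^{X^+}$, defined by a very ample line bundle $A$ and $a\gg0$.
Each stable object of the resulting $\sigma$ lies in a single $\cD_j$, and the given class forces $j=0$.
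Skyscraper sheaves are $\sigma_0$-stable by \ref{it:li}.

Conversely, let $E$ be $\sigma_0$-stable of phase $\phi$ and class $[\cO_x]$.
By Lemma~\ref{lem:restriction}, the phases of $E\otimes A^{-1}$ lie in $(\phi-1,\phi]$.
It has the same central charge as $E$, so it is semistable of phase $\phi$.
A section of $A$ which does not vanish at some point of the support of $E$ gives a nonzero map $E\otimes A^{-1}\to E$.
This map is surjective in $\cP(\phi)$ since $E$ is stable, and is then an isomorphism by comparing central charges.
So the support of $E$ misses an ample divisor, and is finite.
As $E$ is indecomposable and has no negative self-extensions, it is a shift of a sheaf supported at one point.
Its class shows that the sheaf has length one and that the shift is even.

For a $K_X$-negative small extremal contraction of a smooth projective fourfold, the exceptional locus is a disjoint union of planes with normal bundle $\cO(-1)^2$ \cite[Theorem~1.1]{Kaw89}.
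Its flip is the standard flip with $p=2$, $q=1$ and $B$ finite.
The line bundle $L=\omega_X^{-1}$ has degree one on these planes.
\end{proof}

\end{document}
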